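\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\nO}{{\rm O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Sp}{\Sigma^{\pm}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Simple graphs and maximal heteroclinic networks in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Podvigina and Lohse attached a graph to every finite group $\Gamma\subset\nO(n)$ and used it to classify maximal simple heteroclinic networks for $n=4$. We treat all $n\ge3$. Except for two vertices joined by $n-1$ edges, every simple component of such a graph is a free quotient of a member of one of eight explicit series. All members of these series occur. If $8\nmid n$, so do all their free quotients, which completes the classification in these dimensions. For $n=2^km$ with $m$ odd, a maximal simple network has at most $m\prod_{j=0}^{k-1}(2^j+1)$ group orbits of equilibria, and this is sharp for every $n$. For $n=4$ we find a seventh simple graph besides the six known ones.
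\end{abstract}

\section{Introduction}\label{sec1}
Symmetry can make a heteroclinic network persist under perturbation, and it also restricts the shape of the network. We study these restrictions for smooth systems
\begin{equation}\label{sys}
\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\quad(x\in\R^n,\ \gamma\in\Gamma),
\end{equation}
with $\Gamma\subset\nO(n)$ finite. The networks we consider are simple: their connections lie in fixed-point planes, and the isotropy group of each equilibrium splits $\R^n$ into pairwise inequivalent lines.

In $\R^4$, simple cycles were classified in \cite{km04,sot03,pc15} and pseudo-simple ones in \cite{clp18}, and networks with equilibria on the coordinate axes were listed in \cite{cl16}. The work closest to ours is that of Podvigina and Lohse \cite{pl19}. They introduced the graph whose vertices and edges are the group orbits of isotropy semiaxes and isotropy planes. For $n=4$ they listed six simple graphs and the maximal networks these carry, and they proposed the extension to $n>4$. Their proof runs through the finite subgroups of $\nO(4)$, a method that is not available for general $n$. Simple homoclinic cycles in $\R^5$ were classified in \cite{op13}, but we know of no classification of simple graphs for any $n\ge5$. Arbitrarily large networks can be built by letting the dimension grow \cite{ap13} or by placing many equilibria on one axis \cite{cl23}.

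Our main result, Theorem \ref{main}, holds for every $n\ge3$. It concerns the connected components of the graph in which all semiaxes are simple, so it covers in particular the simple graphs of \cite{pl19}. We define eight series of basic graphs of degree $2^k-1$. For $n=2^km$, take $m$ copies of a basic graph and join corresponding vertices of any two copies by $2^k$ edges. With one exception in each dimension, every simple component is a quotient of such a graph by a free action. For $8\nmid n$ this necessary condition is also sufficient. For example, if $4\nmid n$ there are exactly $d(n)+1$ graphs, where $d(n)$ is the number of divisors of $n$. For $8\mid n$ we show that all the covering graphs occur, but we do not determine which proper quotients do. In every dimension we obtain the largest number of group orbits of equilibria in a maximal simple network. It equals $6,5,6,7,30$ for $n=4,\dots,8$, and $270$ for $n=16$.

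The proof uses no list of subgroups of $\nO(n)$ for $n>3$. We show that simplicity forces the isotropy groups to generate, on each irreducible block, a small extension of a group of Pauli matrices. The link between such groups, orthogonal frames and geometry over $\mathbb F_2$ is classical, see \cite{chrss,nrs}.

Section \ref{sec2} fixes terminology and defines the model groups. In section \ref{sec3} we reduce the problem to these groups. Section \ref{sec4} contains the classification of graphs and networks. Section \ref{sec5} gives examples in $\R^4$ and $\R^8$, and section \ref{sec6} discusses what is left open.

\section{Background}\label{sec2}
\subsection{Heteroclinic cycles and networks}
An \emph{isotropy axis} or \emph{isotropy plane} is a fixed-point space of a subgroup of $\Gamma$ of dimension one or two. A \emph{vertex} is a unit vector $v$ on an isotropy axis, so that vertices correspond to semiaxes. We write $\Delta_v$ for its isotropy group. As in \cite{pl19}, $v$ is \emph{simple} if all isotypic components of $\Delta_v$ in $\R^n$ are lines.

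A heteroclinic cycle is a closed chain of hyperbolic equilibria and connecting trajectories, and a network is a connected union of cycles. We always consider a network together with its images under $\Gamma$. Its \emph{diagram} is the directed graph formed by the group orbits of equilibria and connections.

\begin{definition}
A network is \emph{simple} if its equilibria lie on semiaxes of simple vertices, at most one on each, and every connection leads from a saddle to a sink within an isotropy plane. It is \emph{maximal} if each isotropy plane through one of its equilibria contains one of its connections.
\end{definition}
Maximality in \cite{pl19} requires all isotropy semiaxes and planes to be used, which is a special case.

\subsection{Pauli matrices and subgroups of $\nO(2^k)$}
We recall standard facts, see \cite{chrss,nrs} and \cite[\S9.4]{bcn}. Put $\zeta_N=e^{2\pi i/N}$, $\mu_N=\gen{\zeta_N}$ and $[a,b]=aba^{-1}b^{-1}$. For $k=\kappa+1\ge1$ identify $\R^{2^k}$ with $\C^{2^\kappa}$, and let $s_0$ be complex conjugation. The \emph{Pauli group} $\Pi$ is generated by $i$ and the $\kappa$-fold tensor products of Pauli matrices. Commutation defines a symplectic form $(\cdot,\cdot)$ on $W=\Pi/\gen i\cong\mathbb F_2^{2\kappa}$.

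Any finite group with centre $\gen J\cong\Z_4$ and all squares in $\gen{J^2}$ is a Pauli group, and it has a unique irreducible representation with $J=i$. A unitary matrix that normalises $\Pi$ and acts trivially on $W$ lies in ${\rm U}(1)\Pi$. The preimage in $\Pi$ of a Lagrangian $L\subset W$ has $2^\kappa$ complex \emph{eigenlines}, which $\Pi$ permutes transitively. For $c\in W$ choose a Hermitian representative $\sigma_c$ and put
$$T_c=(I+i\sigma_c)/\sqrt2 .$$
Then $T_c^2\in\Pi$, $\overline{T_c}=T_c^{\pm1}$, and $T_c$ induces the map $t_c(x)=x+(x,c)c$ on $W$. The map $t_c$ preserves a Lagrangian $L$ if and only if $c\in L$, and then it fixes $L$ pointwise.

The group ${\bf E}_k=\gen{\Pi,s_0}$ is the extraspecial group $2^{1+2k}_+$ in its only faithful irreducible representation. We set ${\bf E}_0=\{\pm1\}$. Squaring defines a quadratic form on ${\bf E}_k/\{\pm I\}$, whose maximal totally singular subspaces $\Lambda$ correspond to the maximal elementary abelian subgroups. Their number is
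$$\nu_k=\prod_{j=0}^{k-1}(2^j+1),$$
and $W$ has $\nu_k/2$ Lagrangians. We write $\Lambda\sim\Lambda'$ or $L\sim L'$ if the intersection has codimension one. Both relations define connected graphs, the dual polar graphs.

\begin{definition}
Let $N\ge8$ be a power of two. The \emph{model groups} $M\subset\nO(2^k)$ are the following.
\begin{itemize}
\item Type e (extraspecial): $M={\bf E}_k$.
\item Type o (octahedral): $M=\gen{{\bf E}_k,\exp(\pi J_1/4),\exp(\pi J_2/4)}$, where $J_1,J_2\in{\bf E}_k$ anticommute and $J_1^2=J_2^2=-I$.
\item Type d (dihedral): $M=\gen{\Pi,\mu_N,s_0}$. Here we put $\cC_1=\{0\}$ and $\cC_2=\varnothing$.
\item Types $pq$:
\begin{equation}\label{model}
M=\gen{\Pi,\ \mu_N,\ T_cs_0\ (c\in\cC_1),\ \zeta_{2N}T_ds_0\ (d\in\cC_2)}.
\end{equation}
Here $\cC_1,\cC_2\subset W$ are disjoint and mutually orthogonal. Each is either a single vector (possibly $0$) or the three non-zero vectors of a non-degenerate plane, and $p,q\in\{0,1,3\}$ count their non-zero vectors.
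\end{itemize}
For types e and o, a \emph{standard vector} is a common unit eigenvector of a maximal elementary abelian subgroup of ${\bf E}_k$. For the other types, it is a unit vector that is fixed by an antilinear element of $M$ and lies in an eigenline of a Lagrangian meeting $\cC_1\cup\cC_2$.
\end{definition}
Conjugation by $\zeta_{4N}$ interchanges the roles of $\cC_1$ and $\cC_2$, so the types $pq$ are $01$, $03$, $11$, $13$ and $33$.

\section{Groups}\label{sec3}
In this section $n\ge2$.

\subsection{Groups and graphs}
Consider the union of all vertices and of the unit circles of all isotropy planes. A connected component $X$ of this set is a \emph{simple component} if it contains vertices and all of them are simple.

For a simple vertex $v$, the $n$ isotypic lines form the \emph{frame} of $v$. We index them by their characters $\chi$, written additively, and choose unit vectors $e_\chi$ on them with $e_0=v$. The only characters trivial on $\ker\chi$ are $0$ and $\chi$. Hence the isotropy planes through $v$ are the $n-1$ planes $P_\chi=\gen{v,e_\chi}$.

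\begin{lemma}\label{local}
Let $v$ be a vertex of a simple component, $P=P_\chi$ and $\Sigma=\ker\chi$. The stabiliser $\Gamma_P$ of $P$ acts on $P$ as a dihedral group with $r(P)\ge1$ mirrors, and the vertices in $P$ are the unit vectors on the mirrors. The isotypic components of $\Sigma$ are planes $\gen{e_\psi,e_{\psi+\chi}}$ or single frame lines, and $\Gamma_P$ preserves each of them. An element that rotates $P$ rotates all two-dimensional components.
\end{lemma}
\begin{proof}
A vertex $w\in P$ is simple, so $\Sigma$ has index two in the abelian group $\Delta_w$, and the elements of $\Delta_w\setminus\Sigma$ reflect $P$ in $\R w$. They act as reflections on all two-dimensional components, since no character of $\Delta_w$ is repeated. Conversely, each mirror is the fixed-point space of $\Sigma$ and one more element, hence an isotropy axis. Thus the elements just considered generate $\Gamma_P$.
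\end{proof}

The vertices in $P$ therefore form two alternating $\Gamma_P$-orbits. The \emph{graph of $X$} has the $\Gamma$-orbits of vertices of $X$ as vertices, and the orbits of planes as edges. The ends of the edge $\Gamma P$ are given by these two $\Gamma_P$-orbits. This is a component of the graph of \cite{pl19}. The edge ends at $\Gamma v$ correspond to the planes $P_\chi$, so the graph is regular of degree $n-1$, loops counting twice. Edges can also be viewed as orbits of arcs between consecutive vertices, and no element of $\Gamma$ reverses an arc.

\begin{lemma}\label{sub}
(i) Let $v$ be a vertex of a simple component $X$ for $\Gamma$, let $\Delta_v\subset G\subset\Gamma$, and let $U\ni v$ be a $G$-invariant subspace with $\dim U\ge2$. Then $v$ lies in a simple component for $G|_U$.

(ii) Let $X$ be a simple component for $G$, and let $G$ be normal in a finite group $\Gamma$ with $\Gamma X=GX$. If $\Gamma/G$ acts freely on the vertices and on the edges of the graph, then $X$ is a simple component for $\Gamma$, with the quotient graph.
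\end{lemma}
\begin{proof}
(i) A vertex $w\in X\cap U$ with $\Delta_w\subset G$ is simple for $G|_U$, and its isotropy planes are the $P_\chi\subset U$. If $x\in P_\chi$ is a vertex for $G|_U$, its isotropy group in $G$ is larger than $\ker\chi$. So $x$ is a vertex of $X$, and $\Delta_x\subset G$ because $\ker\chi$ has index two in $\Delta_x$. Now use induction.

(ii) An element of $\Gamma$ that fixes a point of $X$ fixes a vertex or an edge of the graph, so it lies in $G$. Thus the two groups have the same isotropy at every point of $X$.
\end{proof}

Let $\Theta_n$ be the graph with two vertices joined by $n-1$ edges. A \emph{bouquet} is a graph with one vertex, and a \emph{dumbbell} has two vertices and exactly one edge that is not a loop. The next lemma is related to \cite[Lemma 1(iv)]{pl19}.

\begin{lemma}\label{odd}
Either the graph of a simple component $X$ is $\Theta_n$, a bouquet or a dumbbell, or $X$ is a simple component for $\pm\Gamma$ with the same graph.
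\end{lemma}
\begin{proof}
An element $z\in\Gamma$ with $zv=-v$ permutes the frame of $v$, and the permutation does not depend on $z$. Call $v$ \emph{even} if such a $z$ exists and the permutation is trivial. Then for each isotropy plane $P\ni v$ we can choose $z$ with $z|_P=-I$. By Lemma \ref{local}, $z$ is $\pm I$ on each isotypic component of $\Sigma$, so every vertex in $P$ is even. Hence all vertices of $X$ are even, and they are simple for $\pm\Gamma$. Since $-I$ agrees with an element of $\Gamma$ on each of the planes $P$, passing to $\pm\Gamma$ creates no new vertices and no new identifications.

Now let no vertex be even. If $r(P)$ is odd, the edge $\Gamma P$ joins $\Gamma v$ to $\Gamma(-v)$. If $-v\notin\Gamma v$ for some $v$, then $r(P)$ is odd for all $P\ni v$, and the graph is $\Theta_n$. Otherwise all planes with odd $r$ give loops. If $r(P_\chi)$ is even, we can choose $z\in\Gamma_{P_\chi}$, and its non-trivial permutation can move a character $\psi$ only to $\psi+\chi$. This determines $\chi$. So each vertex has at most one edge that is not a loop.
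\end{proof}

\subsection{Rotations in isotropy planes}
For the rest of section \ref{sec3}, $X$ is a simple component and $-I\in\Gamma$. Let $K=K(P)\ge2$ be the largest power of two dividing $r(P)$. Call vertices $v,v'\in P$ \emph{adjacent} if the angle between them is $\pi/K$. They represent the two ends of the edge $\Gamma P$. Fix a class $Y\subset X$ of the equivalence relation generated by adjacency. The stabiliser $D_v=\pm\Delta_v$ of the line $\R v$ is the \emph{frame group} of $v$, and we put
$$G=\gen{D_v:\ v\in Y}.$$
The group $G$ preserves $Y$. All vertices below are in $Y$.

Each $e_\chi$ lies in $Y$. Its frame group contains $D_v$ and has the same order, so it equals $D_v$. Consequently, \emph{an element of $\Gamma$ that maps some frame line of $v$ to a frame line of $v$ preserves the frame, and it lies in $D_v$ if it fixes a frame line.}

For adjacent $v,v'\in P$ let $\Sigma$ be the pointwise stabiliser of $P$, and write
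$$\Sp=\pm\Sigma,\qquad s\in\Delta_v\setminus\Sigma,\qquad s'\in\Delta_{v'}\setminus\Sigma,\qquad\rho=s's,\qquad A=\gen\rho\Sigma .$$
Thus $D_v=\gen{\Sp,s}$ and $D_{v'}=\gen{\Sp,s'}$. The abelian group $A\subset G$ is inverted by $s$. It consists of all elements of $\Gamma$ that act on $P$ as rotations of $2$-power order.

\begin{lemma}\label{pair}
Let $K\ge4$. Then all isotypic components of $\Sigma$ are planes, called \emph{pair planes}, and $\rho$ has order $K$ on each. Hence $\rho^{K/2}=-I$, $A=\gen\rho\times\Sigma$ and $\Sp=\{a\in A:a^2=I\}$. All pair planes give the same groups $\Sp$ and $A$, so every element of $\Gamma$ that normalises $\Sp$ normalises $A$.
\end{lemma}
\begin{proof}
As $\rho\notin D_v$, it fixes no frame line. If $\rho^j=\pm I$ on one pair plane, then $\rho^j\in D_v$, so $\rho^j=\pm I$ on each. Thus $\rho^2$ has the even order $K/2$ on every pair plane $Q$, and $\rho$ has order $K$ there. The plane $Q$ is spanned by two frame lines, and $\Sp$ consists of the elements of $D_v$ that are scalar on $Q$. The group $A$ lies in the corresponding group for $Q$, and equality follows by symmetry.
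\end{proof}

Let $E_v$ be the set of $\gamma\in\Gamma$ that normalise $D_v$ and satisfy $\gamma^2\in D_v$.

\begin{lemma}\label{sheet}
The set $E=E_v$ is a subgroup of $G$ in which all squares are $\pm I$. Every maximal elementary abelian subgroup of $E$ is a frame group $D_w$ with $w\in Y$ and $E_w=E$.
\end{lemma}
\begin{proof}
If $K(P_\chi)\ge4$, put $J_\chi=\rho^{K/4}$. It has square $-I$, commutes with $D_v$ up to sign, and permutes the frame by $\psi\mapsto\psi+\chi$. Conversely, any $\gamma\in E\setminus D_v$ interchanges $\R v$ with some $\R e_\chi$. Then two perpendicular mirrors of $P_\chi$ are equivalent, so $K(P_\chi)\ge4$ and $\gamma\in J_\chi D_v$. Hence $E$ is the group of all elements that permute the frame by translations, and its squares are $\pm I$.

Squaring is thus a quadratic form on $E/\{\pm I\}$. The group $D_v$ is its own centraliser, so it gives a maximal totally singular subspace, which contains the radical. The subgroups of index two in $D_v$ that contain the centre $Z(E)$ are the centralisers $\Sp$ of the elements $J_\chi$. The other maximal elementary abelian subgroup containing $\Sp$ is $\gen{\Sp,J_\chi s}=D_w$, where $w=(v+e_\chi)/\sqrt2\in Y$. The group $E$ normalises $D_w$ and has its squares in $D_w$, so $E\subset E_w$. Equality holds by symmetry. The claim now follows from the connectedness of the dual polar graph.
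\end{proof}

We call the set of these $w$ the \emph{sheet} of $E$. Adjacent vertices in a plane with $K\le4$ belong to the same sheet.

Now let $K\ge8$, and put $\tau=\rho^{K/8}$ and $J=\tau^2\in E_v\cap E_{v'}$. The only squares of order four in $A$ are $\pm J$. We call $J$, up to sign, the \emph{root} of $P$, and also a root of $E_v$ and of $E_{v'}$. Let $F_v$ be the centraliser of $J$ in $E_v$, so that $E_v=F_v\cup F_vs$. Put
$$\Pi(v,v')=\gen{F_v,F_{v'}},$$
and call the pair $(v,v')$ \emph{twisted} if $F_v\ne F_{v'}$. Finally, let $\cN$ be the set of $\gamma\in\Gamma$ that commute with $J$, normalise $\Sp$, and satisfy $\gamma^2\in\Sp$ and $[\gamma,s]\in A$. Since $[\gamma,s']=[\gamma,\rho][\gamma,s]$, this definition is symmetric in $v$ and $v'$.

\begin{lemma}\label{comm}
\begin{itemize}
\item[(i)] If $\gamma\in\cN$, then $[\gamma,s]\in\gen J\Sp$.
\item[(ii)] The group $\Pi(v,v')$ lies in $\cN$ and contains $F_v$ and $F_{v'}$ with index at most two. Its squares lie in $Z(E_v)\cap Z(E_{v'})$.
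\item[(iii)] The elements $\rho^2$ and $\tau$ commute with $\Pi(v,v')$ up to sign. The element $\rho$ does so if and only if the pair is not twisted, and this is the case when $K=8$.
\item[(iv)] Let the pair be twisted and $\gamma\in\cN$. Suppose that $\gamma$ commutes with $\Sigma$ up to sign, or that $\gamma F_v\subset\cN$ and $F_v\not\subset F_{v'}$. Then $\gamma\in\Pi(v,v')$.
\item[(v)] If $a\in A$ commutes with $F_v$ up to sign, then $a\sigma$ commutes with $F_v$ for some $\sigma\in\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The element $\gamma$ acts on the cyclic group $A/\Sp$ as a power map with exponent $u$. Since it commutes with $J$, we have $u\equiv1\pmod4$. For $a=[\gamma,s]$, the relation $[\gamma^2,s]=I$ gives $a^{u+1}\in\Sp$. Hence $a^2\in\Sp$, as required.

Define $\alpha(\gamma),\alpha'(\gamma)\in\Z_2$ by $[\gamma,s]\in J^{\alpha}\Sp$ and $[\gamma,s']\in J^{\alpha'}\Sp$. These functions are additive on products that remain in $\cN$, and
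\begin{equation}\label{alpha}
\alpha(\gamma)=0\iff\gamma\in F_v,\qquad\alpha'(\gamma)=0\iff\gamma\in F_{v'},\qquad[\gamma,\rho]\in J^{\alpha+\alpha'}\Sp .
\end{equation}
We claim:
\begin{equation}\label{star}
\text{if $\gamma\in\cN$ commutes with $\Sigma$ up to sign, then }\gamma F_v\cup\gamma F_{v'}\subset\cN.
\end{equation}
By symmetry it suffices to show $(\gamma g)^2\in\Sp$ for $g\in F_v$, and we may assume $\alpha(\gamma)=1$. Since $[\tau,s]=J$, the element $h=\tau\gamma g$ normalises $D_v$. Its square commutes with $\Sigma$ and $J$ and preserves the frame, so it rotates $P$ by a multiple of $\pi/2$. Thus $h^2\in\gen J\Sp$. Also $h^2\in J(\gamma g)^2\Sp$, because $\tau$ commutes with $\cN$ modulo $\Sp$. Taking $g=I$ shows that $\tau\gamma\notin E_v$. Therefore $h\notin E_v$ for every $g$. This forces $h^2\in J\Sp$, so $(\gamma g)^2\in\Sp$.

(ii) By \eqref{alpha}, $F^0=F_v\cap F_{v'}$ has index at most two in both groups. The assertion is clear if one contains the other. Otherwise take $g\in F_v\setminus F^0$ and $g'\in F_{v'}\setminus F^0$. By \eqref{star}, $z=(gg')^2=\pm[g,g']$ lies in $\Sp\subset F^0$, so $\Pi(v,v')=F^0\{I,g,g',gg'\}$. Its squares are $\pm I$ and $\pm z$. The element $z$ commutes with $s$ and $s'$. It commutes with $F^0$, because $gg'$ does so up to sign. It is inverted, hence fixed, by $g$ and $g'$.

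(iii) This follows from \eqref{alpha}. For $K=8$, note that $A/\Sp$ has order four, so that $\alpha=\alpha'$.

(iv) In either case, using \eqref{star} in the first, there is $g\in F_v\cup F_{v'}$ with $(\alpha+\alpha')(g)=1$ and $\gamma g\in\cN$. One of $\gamma$ and $\gamma g$ has $\alpha+\alpha'=1$, so it lies in $F_v\cup F_{v'}$.

(v) The centraliser of $\Sigma$ in $F_v$ is $\gen J\Sp$. Hence every character of $F_v/\gen J\Sp$, and in particular $g\mapsto[g,a]$, has the form $g\mapsto[g,\sigma]$.
\end{proof}

\begin{lemma}\label{roots}
Let $J$ be a root of $E=E_v$.
\begin{itemize}
\item[(i)] The group $G$ contains an element $\tau_J=\eta\exp(\pi J/4)$, where $\eta^2=I$ and $\eta$ commutes with $E$. For every $w$ in the sheet, $\gen{w,Jw}$ is a plane with $K\ge8$ and root $J$.
\item[(ii)] Either $J$ is the only root of $E$, or there are exactly three roots $J_1$, $J_2$, $J_3=J_1J_2$, and they anticommute.
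\item[(iii)] In the second case, let $F_l$ be the centraliser of $J_l$ in $E$, and put $\tau_l=\tau_{J_l}$ and $E_l=F_l\cup\tau_l(E\setminus F_l)$. Then $Y$ is the union of the sheets of $E,E_1,E_2,E_3$, the only root of $E_l$ is $J_l$, and $K\le8$ throughout.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{comm}(iii),(v), some $\tau_J\in\tau\Sigma$ commutes with $F_v$. Both $\tau_J$ and $\exp(\pi J/4)$ have square $J$ and are inverted by $s$. This gives the properties of $\eta$. For $w$ in the sheet, $\eta$ commutes with $D_w$, so it is a scalar on the span of $Ew$. Hence $\tau_J$ rotates $\gen{w,Jw}$ with order eight.

(ii) If roots $J,J'$ commute, then $(JJ')^2=I$, so $JJ'\in D_w$ for some $w$ in the sheet. Then $J'w=\pm Jw$, and $J'=\pm J$ by (i). If they anticommute, then $\tau_JJ'\tau_J^{-1}=JJ'$ is a root too, as $\tau_J$ normalises $E$. Nothing anticommutes with all three.

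(iii) For $w$ in the sheet, identify $U_w=\gen{w,J_1w,J_2w,J_3w}$ with the quaternions, so that $J_1,J_2,J_3$ are left multiplications by ${\bf i},{\bf j},{\bf k}$. The elements of $\Gamma$ that preserve $U_w$ and its orientation act by $x\mapsto axb$. Their left factors $\pm a$ form a finite subgroup of ${\rm SO}(3)$, which by (i) contains the quarter-turn about $\bf j$. If $\gen{w,J_1w}$ had $K\ge16$, then $\rho^{K/16}$, whose fourth power is $\pm J_1$, would give a rotation of order eight about $\bf i$. No finite rotation group contains both. So $K=8$, and the vertex $w'=\exp(\pi J_1/8)w$ has $E_{w'}=E_1$ by Lemma \ref{comm}(iii).

Suppose that $E_1$ has further roots $\tau_1g$ and $\tau_1J_1g$, with $g\in E\setminus F_1$. Then $g^2=(\tau_1g)^2=-I$. Replacing $g$ by $J_1g$ if necessary, we may assume that $g$ commutes with $J_2$. Choose $w$ with $gJ_2\in D_w$. As $gJ_2$ commutes with $J_1$ and $J_2$, we have $g=\pm J_2$ on $U_w$. So $\tau_1g$ acts on $U_w$ as $\pm({\bf j}+{\bf k})/\sqrt2$. By (i), applied to $E_1$ and $w'$, the rotation group also contains the quarter-turn about ${\bf j}+{\bf k}$. This is impossible, because distinct fourfold axes of a finite rotation group are perpendicular.

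A plane with root $J_1$ through a vertex $x$ of the sheet of $E_1$ is an isotypic component of $D_x\cap F_1$. This group lies in a frame group contained in $E$, so the plane meets the sheet of $E$. It therefore has $K=8$, and crossing it leads to the sheet of $F_1\cup\tau_1(E_1\setminus F_1)=E$. The same arguments apply to $E_2$ and $E_3$.
\end{proof}

\subsection{The irreducible case}
\begin{theorem}\label{irr}
If $G$ acts irreducibly on $\R^n$, then $n=2^k$. In suitable orthonormal coordinates, $G$ is a model group and $Y$ contains a standard vector.
\end{theorem}
\begin{proof}
If some $E=E_v$ has no root, then $Y$ is its sheet and $G=E$. If some $E$ has three roots, then $G=\gen{E,\tau_1,\tau_2,\tau_3}$. In both cases $G$ centralises $Z(E)\subset D_v$, so $Z(E)=\{\pm I\}$. As $D_v$ is its own centraliser and has no repeated character, $E$ is conjugate to ${\bf E}_k$. Then $\eta=\pm I$ in Lemma \ref{roots}, and $G$ has type e or o.

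Otherwise every $E_w$ has exactly one root. Neighbouring sheets share a root, so it is the same $J$ for all $w\in Y$. We regard $\R^n$ as a complex space with $i=J$.

\medskip\noindent
\emph{Step 1: the group $\Pi(v,v')$ is the same for all twisted pairs.}
Note that $Z(F_w)=\gen JZ(E_w)$, so $F_w$ determines $Z(E_w)$. Let $C_w$ be the set of elements of $\Gamma$ of $2$-power order that commute with $F_w$. They rotate the plane $\C w$, so $C_w$ is a subgroup of the group $A$ of this plane. Put $\widehat E_w=E_wC_w$, which is a $2$-group. Across an untwisted pair we have $\rho\in C_w\Sigma$, by Lemma \ref{comm}(iii),(v). Hence, along a chain of adjacent vertices, $F_w$ and $\widehat E_w$ can change only at twisted pairs. It therefore suffices to compare twisted pairs $(v,v')$ and $(w,w')$ with $F_v=F_w=F$ and $\widehat E_v=\widehat E_w$.

Let $P,\Sigma,s,A,\cN$ refer to $(v,v')$, and let $\gamma\in\Pi(w,w')$. Squares and commutators in $\Pi(w,w')$ lie in $Z(E_w)=Z(E_v)\subset\Sp$. So $\gamma$ normalises $\Sp$, and $\gamma^2\in\Sp$. By Lemma \ref{comm}(i),(ii) for $(w,w')$, the element $\gamma$ normalises $F$ and $E_w$, hence $\widehat E_w=\widehat E_v$. Thus $[\gamma,s]$ has $2$-power order. It commutes with $J$, and it preserves $P$ because $s$ preserves every pair plane. So $[\gamma,s]\in A$, and we have shown $\Pi(w,w')\subset\cN$.

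Lemma \ref{comm}(iv) now gives $\Pi(w,w')\subset\Pi(v,v')$ if $F\subset F_{w'}$ or if $F\not\subset F_{v'}$. Together with the symmetric statement this proves equality, unless exactly one of $F_{v'},F_{w'}$ contains $F$. In that case, say $F\subset F_{v'}$, we have $F\subsetneq\Pi(v,v')\subset\Pi(w,w')$. Equality follows, since $F$ has index at most two in the last group.

\medskip\noindent
\emph{Step 2: Pauli coordinates.}
Let $\Pi$ be this common group, or the common group $F_w$ if no pair is twisted. It is normal in $G$, and it contains each $F_w$ with index at most two. For a twisted pair, a central element of $\Pi$ lies in $A$ and has its square in $\Sp$, so it lies in $\gen J\Sp\subset F_v$. Hence in all cases $Z(\Pi)\subset Z(F_w)=\gen JZ(E_w)$ for every $w$. The involutions of $Z(\Pi)$ are therefore central in $G$, so they equal $-I$. By Lemma \ref{comm}(ii), all squares in $\Pi$ are $\pm I$, and $Z(\Pi)=\gen J$. As $\Sigma$ has no repeated complex character, $\Pi$ is the Pauli group in its standard representation.

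Write $F_w/\gen J=c_w^\perp$ with $c_w\in W$, and take $s_w\in\Delta_w\setminus F_w$. It fixes $c_w^\perp$ pointwise. If it acts trivially on $W$, then comparing squares shows that it commutes with $\Pi$ up to sign. In that case $\Pi\subset E_w$ and $c_w=0$. So $s_w$ always induces $t_{c_w}$, and
$$s_w\in\lambda_wT_{c_w}\Pi s_0\qquad\text{with }\lambda_w\in{\rm U}(1).$$
The pointwise stabiliser of $\C w$ maps onto a Lagrangian inside $c_w^\perp$, and this Lagrangian contains $c_w$.

\medskip\noindent
\emph{Step 3: phases.}
Let $\mu_N$ be the group of scalars of $2$-power order in $G$. An element of $G$ of $2$-power order that is trivial on $W$ lies in $\mu_N\Pi$. This applies to $\tau$ for a pair with $\Pi(v,v')=\Pi$, so $8\mid N$. We consider $\lambda_w$ modulo $\mu_N$. It is constant on sheets. It does not change across an untwisted pair, since $\rho$ is then trivial on $W$.

For a twisted pair, Lemma \ref{comm}(iii) gives $\rho^2\in\mu_N\Pi$ and $\rho\notin\mu_N\Sigma$. So $\rho$ acts on $P$ by an element of $\zeta_{2N}\mu_N$. On the other hand $\rho\in\lambda_{v'}\lambda_v^{-1}T_{c_{v'}}T_{c_v}\Pi$, and both matrices $T_c$ act on $P$ by eighth roots of unity. Hence $\lambda_{v'}=\zeta_{2N}\lambda_v$.

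After conjugation by a scalar, every $\lambda_w$ is $1$ or $\zeta_{2N}$, and $1$ occurs. Let $\cC_1$ and $\cC_2$ be the sets of vectors $c_w$ for these two values. Then $G$ is given by \eqref{model}. If no pair is twisted, $G$ has type d. Otherwise both sets are non-empty, and they are disjoint because $\zeta_{2N}\notin G$. The partition of $Y$ by the value of $\lambda_w$ is determined by the twisted pairs, and $D_w$ preserves the part that contains $w$. So $\cC_1$ and $\cC_2$ are $G$-invariant.

\medskip\noindent
\emph{Step 4: the sets $\cC_1$ and $\cC_2$.}
If $c\in\cC_1$, $d\in\cC_2$ and $(c,d)=1$, then $c+d=t_d(c)=t_c(d)$ lies in both sets. So the sets are mutually orthogonal.

Suppose that distinct vectors $c=c_w$ and $c'$ of the same set are orthogonal. Then $\sigma_c$ and $\sigma_{c'}$ lie in $F_w$ and commute, so they lie in some $D_x$. The element $T_cT_{c'}\in G$ multiplies $x$ by an eighth root of unity. Hence a scalar multiple of it lies in $\Delta_x\cap F_x\subset\Pi$, which contradicts $t_ct_{c'}\ne1$.

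Thus distinct $c,c'$ in one set have $(c,c')=1$, and the set contains $c+c'=t_c(c')$. No vector has product $1$ with each of $c$, $c'$ and $c+c'$. So $G$ has one of the types $pq$, and the vertices of $Y$ are standard.
\end{proof}

\section{Graphs}\label{sec4}
\subsection{Graphs of the model groups}
We define the \emph{basic graphs} by listing the $2^k-1$ neighbours of each vertex with multiplicity. A loop contributes two entries.
\begin{itemize}
\item $\cB_k^{\rm e}$ has the vertices $\Lambda$. The neighbours of $\Lambda$ are the $\Lambda'\sim\Lambda$.
\item $\cB_k^{\rm d}$ has the vertices $(L,\delta)$ with $\delta\in\Z_2$. The neighbours of $(L,\delta)$ are $(L,\delta+1)$ and the $(L',\delta)$ with $L'\sim L$.
\item $\cB_k^{\rm o}$: let $R_l$ be the involution induced by $\exp(\pi J_l/4)$ on the subspaces $\Lambda$, where $J_3=J_1J_2$, and let $S=\gen{R_1,R_2}\cong{\rm Sym}(3)$. The vertices are the orbits $S\Lambda$ and the pairs $[\Lambda]=\{\Lambda,R_1\Lambda\}$. The neighbours of $S\Lambda$ are the three pairs it contains and the $S\Lambda'$ with $\Lambda'\sim\Lambda$, $\Lambda'\ne R_l\Lambda$ for all $l$. The neighbours of $[\Lambda]$ are $S\Lambda$ and the $[\Lambda']$ with $\Lambda'\sim\Lambda$, $\Lambda'\ne R_1\Lambda$.
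\item $\cB_k^{pq}$: fix $c_l\in\cC_l$. Let $S_l=\gen{t_c:c\in\cC_l}$, of order $1$, $2$ or $6$, and let $\Omega_l$ be its largest subgroup of odd order. The vertices are the pairs $(l,L)$ with $l\in\{1,2\}$ and $c_l\in L$, where $L$ is taken modulo $\Omega_{3-l}$. The neighbours of $(1,L)$ are:
\begin{itemize}
\item the $(1,L')$ with $c_1\in L'\sim L$;
\item the vertex itself, $2^\kappa$ times, if $c_1\ne0$;
\item $(2,\omega L)$ if $c_2\in\omega L$ for some $\omega\in\Omega_2$, and $(1,t_{c_2}L)$ otherwise.
\end{itemize}
For $(2,L)$ interchange the indices $1$ and $2$.
\end{itemize}
By Witt's theorem each graph depends only on its type and on $k$. The numbers of vertices are as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|c|c|c|c|c|c|}\hline
\text{Type}&\rm e&\rm d&\rm o&01&03&11&13&33\\\hline
\text{Least }k&0&1&2&2&2&3&3&3\\\hline
\text{Vertices}&\nu_k&\nu_k&\frac23\nu_k&\frac{\nu_k+\nu_{k-1}}2&\frac{\nu_k+3\nu_{k-1}}6&\nu_{k-1}&\frac23\nu_{k-1}&\frac13\nu_{k-1}\\\hline
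\end{array}
\end{equation}
For $k=0$ the graph is a point, and for $k=1$ a single edge. For $k=2$, types e, d, o and $03$ give $K_{3,3}$, the triangular prism, $K_4$ and a dumbbell. The graph $\cB_2^{01}$ is a triangle with one side doubled, whose remaining corner is joined to a fourth vertex carrying a loop.

\begin{lemma}\label{modelgraph}
For $k\ge1$, the standard vectors of a model group $M$ are vertices in a single orbit of simple components, whose graph is the basic graph of the same type. All unit vectors of a frame in these components belong to one $M$-orbit.
\end{lemma}
\begin{proof}
\emph{Types {\rm e} and {\rm o}.} In type o every element is a commuting product $ab$. Here $a\in{\bf E}_k$ centralises $J_1$ and $J_2$, and $b$ belongs to a binary octahedral group that acts freely on the sphere. In type e take $a\in{\bf E}_k$ and $b=I$. If $ab$ fixes a non-zero vector, then $b^2=a^2=\pm I$, so $(ab)^2=I$. If also $ab\ne I$, then $a\ne\pm I$, so $ab$ anticommutes with an element of ${\bf E}_k$ and has trace zero. Hence the isotropy group of any vertex is elementary abelian and acts by its regular representation. All vertices are thus simple.

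A standard vector $v$ is a vertex, and ${\bf E}_k$ is transitive on its frame, so $E_v={\bf E}_k$. For type e, Lemma \ref{sheet} gives the graph. For type o we use Lemma \ref{roots}(iii). The group $M/{\bf E}_k=S$ acts freely on the $\Lambda$, and the sheet of ${\bf E}_k$ gives the vertices $S\Lambda$. The other three sheets are permuted transitively. The first of them is the image of the sheet of ${\bf E}_k$ under $\exp(\pi J_1/8)$, and this map normalises its stabiliser $\gen{{\bf E}_k,\tau_1}$. So these sheets give the vertices $[\Lambda]$. The plane through a frame $\Lambda$ that corresponds to $\Lambda'\sim\Lambda$ has root $J_l$ if $\Lambda'=R_l\Lambda$, and has $K=4$ otherwise. This yields the stated neighbours.

\medskip\noindent
\emph{Types {\rm d} and $pq$: parities.} Consider a word in the generators \eqref{model} with $n_l$ letters from $\cC_l$. It has the form $\zeta_{2N}^{n_2}Bs_0^{n_1+n_2}$, where $B$ is a matrix over $\Q(\zeta_N)$. So the parities of $n_1$ and $n_2$ depend only on the element. Call the element \emph{even} if both are even. An even element maps into $\Omega_1\times\Omega_2\subset S_1\times S_2$. If its image is trivial, it lies in $\mu_N\Pi$, because its determinant is a root of unity. In particular $M$ is finite.

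\medskip\noindent
\emph{Eigenlines.} By symmetry, let $P$ be an eigenline of a Lagrangian $L$ containing some $c\in\cC_1$. Let $\Sigma$ be its pointwise stabiliser in $\Pi$. We have $L\cap\cC_1=\{c\}$, and an element of order three in $S_2$ preserves no Lagrangian. So the stabiliser of $L$ in $S_1\times S_2$ is $\gen{t_c,t_d}$ if $L\cap\cC_2=\{d\}$, and $\gen{t_c}$ if $L\cap\cC_2=\varnothing$. Hence the stabiliser of $L$ in $M$ consists of the cosets of $\mu_N\Pi$ represented by
$$I,\qquad T_cs_0,\qquad\zeta_{2N}T_ds_0,\qquad\zeta_{2N}T_dT_c,$$
the last two being present only if $d$ exists. Each coset contains elements that preserve $P$. Those of the last coset act on $P$ by $\zeta_{2N}\mu_N$, so the pointwise stabiliser of $P$ in $M$ is $\Sigma$. The antilinear ones centralise $\Sigma$, and so act as reflections on all eigenlines. Thus the vertices in $P$ are its standard vectors, and they are simple.

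\medskip\noindent
\emph{The other planes.} Let $v\in P$ be fixed by $s\in\mu_NT_c\Pi s_0$, and let $e$ be a frame vector of $v$ in another eigenline $Q$. After multiplying $s$ by an element of $\Sigma$, we may assume that $s$ fixes $P'=\gen{v,e}$ pointwise. The space $U=P\oplus Q$ is a joint eigenspace of a hyperplane $L_0\subset L$, and it is defined over $\Q(i)$. The three Lagrangians containing $L_0$ have six eigenlines in $U$. These form a regular octahedron on the sphere ${\mathbb P}(U)$.

Suppose that a vertex $x\in P'$ lies in none of the six lines. Some complex linear $\gamma\in M$ fixes $x$ but not all of $P'$. The classes in $W$ having $x$ as an eigenvector are those of $L_0$, so $\gamma$ preserves $U$. It rotates the octahedron about an axis that avoids the corners, hence with order three or two. In the first case $\det\gamma|_U=\zeta_3^{\pm1}\notin\Q(\zeta_{2N})$, which is impossible. In the second case $\gamma$ agrees on $U$ with $(\sigma+\sigma')/\sqrt2$ for some $\sigma,\sigma'\in\Pi$, so $\gamma$ is even. Its image then has odd order, although it interchanges two Lagrangians.

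So every vertex $x\in P'$ is an eigenvector of a Lagrangian $L'\supset L_0$. Since $sx=x$, we have $c\in L'$, and $x$ is standard. This proves that the component of $v$ is simple.

If $c\notin L_0$, then $L'=L$, and the only vertices in $P'$ are $\pm v$ and $\pm e$. For $c\ne0$ this accounts for $2^\kappa$ planes. If $c\in L_0$, take either Lagrangian $L'\ne L$ containing $L_0$, and let $a\in L'\setminus L_0$. Then $\sigma_a$ commutes with $s$ up to sign. So $\sigma_av$ is a frame vector in $Q$, and the vectors $v\pm\sigma_av$ lie in eigenlines of $L'$. The two choices of $L'$ give the two frame lines in $Q$.

\medskip\noindent
\emph{Orbits.} Give $v$ the label $(c,L,\delta)$, where $s\in\zeta_N^\delta\mu_{N/2}T_c\Pi s_0$ and $\delta\in\Z_2$. The vertices with a given label form one $\mu_N\Pi$-orbit, and all vectors of a frame have the same label. The group $M$ is transitive on $\cC_1$. The stabiliser of $c$ is generated by $\mu_N\Pi$ and $T_cs_0$, which fix the label, and by the elements $\zeta_{2N}T_ds_0$, which change it to $(c,t_dL,\delta+1)$. So in type d the orbits are the pairs $(L,\delta)$. In type $pq$ each orbit has a label $(c_1,L,0)$, with $L$ unique modulo $\Omega_2$.

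The planes $P'$ lead to $(c,L',\delta)$ or give loops. The plane $P$ leads to a label with first entry $d$ if $L\cap\cC_2=\{d\}$, and to $(c,L,\delta+1)$ otherwise. These are the listed neighbours. The graph is connected, because the Lagrangians containing a given vector form a connected graph and, in type $pq$, some Lagrangian contains both $c_1$ and $c_2$.
\end{proof}

\subsection{Classification of simple graphs}
\begin{definition}
For a basic graph $\cB$ of degree $2^k-1$, the graph $\cB[m]$ consists of $m$ copies of $\cB$, with vertices $(x,b)$, $1\le b\le m$, together with $2^k$ edges between $(x,b)$ and $(x,b')$ whenever $b\ne b'$. A \emph{free quotient} of $\cB[m]$ is its quotient by a group $H$ of automorphisms that acts freely on vertices and on edges, and whose elements act on vertices in the form $(x,b)\mapsto(g(x),\beta(b))$. A graph \emph{occurs in $\R^n$} if it is the graph of a simple component for a finite subgroup of $\nO(n)$.
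\end{definition}
A free quotient is determined up to isomorphism by the action of $H$ on vertices.

\begin{theorem}\label{main}
Let $n\ge3$. Let $\cB[m]$ range over the graphs with $n=2^km$, where $m\ge1$ is an integer and $\cB$ is a basic graph of degree $2^k-1$.
\begin{itemize}
\item[(i)] Every graph that occurs in $\R^n$ is $\Theta_n$ or a free quotient of some $\cB[m]$.
\item[(ii)] The graph $\Theta_n$ and all the graphs $\cB[m]$ occur in $\R^n$.
\item[(iii)] If $8\nmid n$, all free quotients of the graphs $\cB[m]$ occur in $\R^n$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) A bouquet of degree $n-1$ is the free quotient of $K_n=\cB_0^{\rm e}[n]$ by $\Z_n$, with $n$ odd. A dumbbell is a free quotient of $\cB_1^{\rm e}[n/2]$ by $\Z_{n/2}$; the action is given in (iii) below. By Lemma \ref{odd} we may therefore assume $-I\in\Gamma$, and we take $Y$ and $G$ as in section \ref{sec3}.

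By Lemma \ref{sub}(i), $Y$ lies in a simple component for $G$. The numbers $K(P)$ are unchanged, since $\rho\in G$. Adjacent vertices represent opposite ends of an edge for both groups, so $Y$ represents all vertices of both graphs. An element of $\Gamma$ that maps a point of $Y$ into $Y$ belongs to the stabiliser $\Gamma_Y$. Hence the graph for $\Gamma$ is the quotient of the graph for $G$ by $H=\Gamma_Y/G$. The action is free, because $\Delta_v\subset G$ and no arc is reversed.

Decompose $\R^n=V_1\oplus\dots\oplus V_m$ into $G$-irreducible \emph{blocks}. For every $v\in Y$, each block is spanned by frame lines of $v$. In particular the decomposition is unique, and $\Gamma_Y$ permutes the blocks.

A step in a plane with $K=2$ does not change the frame. If $K\ge4$, every pair plane lies in a block, because $\rho\in G$. By Lemma \ref{pair}, the frame groups $\gen{\Sp,s}$ and $\gen{\Sp,s'}$ then belong to opposite ends of the edge in every pair plane. So each change of frame can be carried out inside any block. If $\dim V_b\ge2$, it follows that $Y\cap V_b$ is a single adjacency class for $G|_{V_b}$, and that its frame groups generate $G|_{V_b}$. By Lemma \ref{sub}(i) and Theorem \ref{irr}, $G|_{V_b}$ is a model group. If $\dim V_b=1$, it is ${\bf E}_0$.

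By Lemma \ref{modelgraph}, the stabiliser of a frame in $G$ is transitive on the frame lines in each block. All these lines have stabiliser $D_v$, so all blocks have the same dimension $2^k$. Moreover, the $G$-orbits in $Y$ are the pairs $(x,b)$, where $x$ is an orbit of frames and $b$ is a block. The planes with $K\ge4$ give neighbours $(x',b)$, with a list of $x'$ that does not depend on $b$. Every other plane $P_\chi$ gives the neighbour $(x,b')$, where $e_\chi\in V_{b'}$. So the graph for $G$ is $\cB[m]$, where $\cB$ is the basic graph of $G|_{V_1}$, and $H$ acts on it in the required form.

\medskip
(ii) The diagonal group $\{1\}\times\{\pm1\}^{n-1}$ gives $\Theta_n$. For $\cB[m]$ take a model group $M$ with graph $\cB$, and let $G=M\otimes\{\pm1\}^m$ act on $\R^{2^k}\otimes\R^m$. A simple vertex for $M$, placed in any block, is simple for $G$, and the planes inside that block are as for $M$. A plane spanned by frame lines from two blocks has no vertices off these lines, since $G$ preserves the blocks. By Lemma \ref{modelgraph} the graph is $\cB[m]$.

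\medskip
(iii) Here $k\le2$. We extend the group $G$ of (ii) and apply Lemma \ref{sub}(ii). If $k=0$, we adjoin $H$ as a group of permutation matrices. It has odd order, so it also acts freely on edges.

Let $k=1$. Then $G$ is generated by $i$, conjugation and the sign changes on $\C^m$. The group $H$ acts freely on the $m$ copies of the edge $\cB$. So the quotient depends only on $h=|H|$ and on whether some element interchanges the two vertices of $\cB$. Divide the coordinates into sets of $h$. If no element interchanges them, adjoin the map $\gamma$ that acts on each set by
$$(z_1,\dots,z_h)\mapsto(iz_h,z_1,\dots,z_{h-1}).$$
It normalises $G$, satisfies $\gamma^h=i$, and generates a free action on vertices. For even $h$, the square of any element of $\gamma^{h/2}G$ is $i$ times a sign change. It has no fixed vector, so no arc is reversed. This works for every $m$ and every $h\mid m$. If some element does interchange the vertices, then $h\equiv2\pmod4$ because $8\nmid n$. We then adjoin the map $\zeta_8(z_h,z_1,\dots,z_{h-1})$ instead. The involution in $\Gamma/G$ changes both entries of $(x,b)$, so it reverses no edge.

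Let $k=2$, so that $m$ is odd. An involution in $H$ would preserve a copy of $\cB$ and act freely on its vertices and edges. But $\cB$ has an odd number of edges, or exactly one loop, or is $K_4$. So $|H|$ is odd. The automorphisms of $\cB$ induce a group of order $72$, $12$, $24$, $2$ or $2$ on its vertices, for types e, d, o, $01$ and $03$ respectively. After relabelling, $H$ therefore maps into a prescribed Sylow $3$-subgroup.

In the first three types $M$ consists of the quaternion maps $x\mapsto axb$, with $b\in\gen{{\bf i},{\bf j}}$ and $a$ in $\gen{{\bf i},{\bf j}}$, a binary dihedral group or the binary octahedral group. Right multiplication by $(-1+{\bf i}+{\bf j}+{\bf k})/2$, together with left multiplication by it in type e, generates a group $\Xi$. This group normalises $M$, preserves the standard vectors and maps isomorphically onto a Sylow $3$-subgroup. In the last two types let $\Xi$ be trivial. Then $H$ embeds in $\Xi\times{\rm Sym}(m)$, which acts on $\R^4\otimes\R^m$ and normalises $G$. We take $\Gamma=GH$. The action on edges is free because $|H|$ is odd.
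\end{proof}

\begin{corollary}\label{bound}
Let $n=2^km\ge3$ with $m$ odd. A graph that occurs in $\R^n$ has at most $m\nu_k$ vertices. Equality holds for the group ${\bf E}_k\otimes\{\pm1\}^m$, all of whose vertices are simple and lie in one component.
\end{corollary}
\begin{proof}
The bound follows from table \eqref{table} and the inequality $\nu_{j+1}\ge2\nu_j$. In the given group the sign changes are central, so each isotropy axis lies in a block and is an axis for ${\bf E}_k$.
\end{proof}

For odd $h$, let $K(t,h)$ be the graph with $t$ vertices, $h$ edges between any two of them, and $(h-1)/2$ loops at each.

\begin{corollary}
If $n\ge3$ and $4\nmid n$, exactly $d(n)+1$ graphs occur in $\R^n$. They are:
\begin{itemize}
\item $\Theta_n$;
\item $K(n/h,h)$, for each odd $h\mid n$;
\item if $n$ is even, for each odd $h\mid n$, two copies of $K(n/2h,h)$ with all edges doubled, joined by a perfect matching.
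\end{itemize}
\end{corollary}
\begin{proof}
Here $k\le1$. As in the proof of Theorem \ref{main}(iii), $H$ permutes the copies of $\cB$ freely, and its order $h$ is odd. The quotients are those listed. They are distinguished by their numbers of vertices and their edge multiplicities.
\end{proof}

\subsection{Graphs and networks}
The passage from graphs to networks follows the idea of \cite[section 3.2]{pl19}.

\begin{theorem}\label{net}
Let $\Gamma\subset\nO(n)$ be finite, $n\ge3$.
\begin{itemize}
\item[(i)] The diagram of a maximal simple network of \eqref{sys} is a strongly connected orientation of the graph of a simple component. In particular, Theorem \ref{main} applies to it.
\item[(ii)] Every strongly connected orientation of such a graph, or of a subgraph with at least one edge, is the diagram of a simple network for an open set of $\Gamma$-equivariant vector fields.
\item[(iii)] If $n=2^km$ with $m$ odd, a maximal simple network has at most $m\prod_{j=0}^{k-1}(2^j+1)$ group orbits of equilibria. For every $n$ the bound is attained by some $\Gamma$.
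\end{itemize}
\end{theorem}
\begin{proof}
(i) An isotropy plane $P$ through an equilibrium contains a connection between two distinct simple semiaxes, and these lie on mirrors. Isotropy axes are flow-invariant, so the two semiaxes bound a sector with no axis inside. The images of this sector under $\Gamma_P$ cover $P$. Hence all vertices in $P$ are simple and carry equilibria of the network, and the same follows for the whole component. The two unstable branches of a saddle in $P$ are symmetric, so each edge carries exactly one orbit of connections. A connected union of directed cycles is strongly connected.

(ii) Orient the remaining edges arbitrarily, and lift the orientation to the arcs of $\Gamma X$. Near each vertex, use the frame coordinates $x_\chi$, $\chi\ne0$, on the unit sphere and take the field $\dot x_\chi=\pm x_\chi$, with the plus sign for outgoing arcs. By a partition of unity, extend it to a field on the sphere that is tangent to each open arc and points along its orientation. Averaging over $\Gamma$ preserves these properties and gives an equivariant field $g$. Put
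$$f(x)=(1-|x|^2)x+\phi(|x|)\,g(x/|x|),$$
where $\phi$ is smooth, vanishes near $0$ and equals $1$ near $1$. The vertices are hyperbolic equilibria. The arcs are saddle-sink connections in isotropy planes, so they persist under equivariant perturbations. Since $\Gamma$ is finite, the repeated lift of a directed cycle closes up.

(iii) The bound is Corollary \ref{bound}. The graph $\cB_k^{\rm e}[m]$ is connected and vertex-transitive, and it has more than two vertices, so it has no bridge. By Robbins' theorem \cite{rob}, every connected graph without bridges has a strongly connected orientation. Now apply (ii).
\end{proof}

\section{Examples: graphs in $\R^4$ and $\R^8$}\label{sec5}
\subsection{A seventh simple graph in $\R^4$}
For $n=4$ the graphs $\cB[m]$ are $K_4$, the square with two opposite sides doubled, and the five basic graphs with $k=2$. Any proper quotient is a cubic graph with two vertices, hence $\Theta_4$ or the dumbbell. So exactly seven graphs occur. Six of them are the graphs I--VI of \cite[Theorem 1]{pl19}. The seventh, $\cB_2^{01}$, is missing there.

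For $N=8$ its model group consists of the quaternion maps $x\mapsto axb^{-1}$ with
$$a\in\gen{e^{\pi{\bf i}/8},{\bf j}},\qquad b\in\gen{e^{\pi{\bf i}/4},{\bf j}},\qquad a\in\gen{e^{\pi{\bf i}/4},{\bf j}}\iff b\in\gen{{\bf i},{\bf j}}.$$
In the notation of \cite{pl19} this is $({\mathbb D}_8\,|\,{\mathbb D}_4;{\mathbb D}_4\,|\,{\mathbb D}_2)$, which the coprimality condition in their table excludes. Nevertheless all its axes are simple. Indeed, a fixed vector requires $a$ and $b$ to be conjugate quaternions, and if $b$ has order $8$ then $a$ has order $16$ or $4$. So every isotropy group is an elementary abelian $2$-subgroup of ${\rm SO}(3)$.

By Theorem \ref{net}(ii), this group admits a simple network on the triangle with a doubled side. None of the graphs I--VI contains both a triangle and a double edge. Hence this network cannot be obtained by deleting connections from the maximal networks of \cite{pl19}.

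\subsection{A free quotient that does not occur in $\R^8$}
The hypothesis in Theorem \ref{main}(iii) cannot be dropped. Let an involution interchange the two copies of $K_4$ in $\cB_2^{\rm o}[2]$, and act on $K_4$ as a double transposition. The free quotient is $K_4$ with two disjoint edges given multiplicity five. Suppose that it occurs, and take the cover $\cB[m]$ and the group $H$ from the proof of Theorem \ref{main}(i).

The types $pq$ are excluded because they have loops. In type o, the vertices $(S\Lambda,b)$ are those whose sheet in the block has three roots, so they form an $H$-invariant set. They make up a quarter of all vertices, so they form one orbit. Some of them are neighbours, which produces a loop.

In types e and d the cover has $8$, $8$, $12$ or $30$ vertices, for $k=0,1,2,3$. The graph $K_8$ has no involution acting freely on edges, and $4\nmid30$. For $k=1$ the quotient has a loop or a triple edge. For $k=2$ the group $H\cong\Z_3$ preserves both copies of $\cB$, so the quotient has a quadruple edge. Each case is a contradiction.

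\section{Conclusion}\label{sec6}
The shape of a maximal simple network in $\R^n$ is governed by the power of two that divides $n$. We have found the graphs of all simple components for $8\nmid n$. For every $n$ we have found their covering graphs and the sharp bound on the number of orbits of equilibria.

For $8\mid n$, deciding which proper quotients occur is a question about normalisers of the block-diagonal groups $G$, and we have not settled it. The groups that realise some of our graphs may have non-simple axes outside the component considered. This does not affect the networks, but we have not listed the groups in which every axis is simple. We have also not treated networks whose equilibria share an isotropy plane with a non-simple axis, or the stability of the new networks.

\end{document}
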